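\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Smoothness criteria in the two-column case]{A short proof of the
smoothness criteria for components of Springer fibers in the two-column case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_u$ be the variety of complete flags preserved by an endomorphism $u$
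of $\C^n$ of square zero. Fresse and Melnikov characterized the smooth
irreducible components of $\F_u$ in three ways: by their standard tableaux, by
their Poincar\'e polynomials, and by the number of components which they meet
in codimension one. We give a short, self-contained proof of all three
criteria. On one hand, every smooth component is described by a single chain
of inclusions, which exhibits it as a tower of Grassmann bundles. On the other
hand, the number of intersections of codimension one is given by a closed
formula in the vertex degrees of a tree. The proof requires neither tangent
spaces, nor the closure order on orbits, nor any induction on tableaux.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer fibers in the two-column case and their components}
\label{s-components}
Fix a complex vector space $V$ of dimension $n$ and an endomorphism $u$ of $V$
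of rank $k\geq1$ with $u^2=0$. The Young diagram $Y(u)$, whose rows record the
Jordan blocks of $u$, then has two columns, of lengths $n-k$ and $k$. Inside
the variety $\F=\F(V)$ of complete flags $F=(V_0\subset\dots\subset V_n)$, the
conditions $u(V_i)\subset V_i$ define the {\em Springer fiber} $\F_u$.

Throughout, $T$ is a standard tableau of shape $Y(u)$. Let $\F_u^T$ consist of
the flags in $\F_u$ such that, for all $i$, the dimension of $u(V_i)$ is the
number of entries $\leq i$ in the second column of $T$. By Spaltenstein
\cite[\S II.5]{S}, the map $T\mapsto\K^T:=\ov{\F_u^T}$ is a bijection onto the
set of irreducible components of $\F_u$, and every component has dimension
\[d=\binom{n-k}{2}+\binom{k}{2}.\]
The purpose of this article is to give a simple proof of the next three
theorems, which are due to Fresse and Melnikov \cite{FM}.

\subsection{The criterion in terms of tableaux}
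\label{s-tableaux}
Let $\bS_n^2(k)$ be the set of products of $k$ disjoint transpositions in
$\bS_n$. The transpositions $(i,j)$, $i<j$, of $\sigma\in\bS_n^2(k)$ are called
its {\em arcs}, and $i,j$ are their left and right {\em end points}.

Go through the second column of $T$ in increasing order, and join each entry
$j$ to the largest entry $i<j$ of the first column which has not been used
yet. The resulting arcs form an involution $\sigma_T\in\bS_n^2(k)$. Let
$\tau^*(T)$ be the (nonempty) set of entries $i$ of the first column such that
$i+1$ is in the second column; equivalently, $(i,i+1)$ is an arc of $\sigma_T$.

\begin{thm}\label{thm-1}
The component $\K^T$ is smooth exactly in the following cases:
\begin{itemize}
\item[\rm(a)] $|\tau^*(T)|=1$;
\item[\rm(b)] $|\tau^*(T)|=2$, and $1$ or $n$ is an end point of $\sigma_T$;
\item[\rm(c)] $|\tau^*(T)|=3$, and $1,n$ are end points of two different arcs
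of $\sigma_T$.
\end{itemize}
\end{thm}

As in \cite{MM}, let $\rho(T)$ be obtained from $|\tau^*(T)|$ by adding the
number of fixed points of $\sigma_T$ in $\{1,n\}$, and adding $1$ if $(1,n)$
is an arc of $\sigma_T$. Then one of (a)--(c) holds if and only if
$\rho(T)\leq3$.

\subsection{The criteria in terms of Betti numbers and of intersections}
\label{s-betti}
Write $h^i(X)=\dim H^i(X,\Q)$. The Poincar\'e polynomial of $\K^T$ is
{\em palindromic} if $h^i(\K^T)=h^{2d-i}(\K^T)$ for all $i$.

\begin{thm}\label{thm-2}
The smooth components of $\F_u$ are exactly those with a palindromic
Poincar\'e polynomial.
\end{thm}

Denote by $\eta(T)$ the number of components of $\F_u$ whose intersection with
$\K^T$ has dimension $d-1$. Put $\ov k=k$ if $n=2k$, and $\ov k=k+1$ if $n>2k$.

\begin{thm}\label{thm-3}
The smooth components of $\F_u$ are exactly the $\K^T$ with
$\eta(T)\leq\ov k$.
\end{thm}

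\subsection{Earlier work}
The proof in \cite{FM} rests on three substantial results: Fresse's
singularity criterion \cite{F}, which comes from the computation of a tangent
space; Melnikov's description of the Borel orbits of upper triangular matrices
of square zero, with their dimensions, closures and cover relations
\cite{M1,M2}; and the irreducibility of intersections of codimension one
\cite{MP}. The smooth case and the singular case are then treated by two
separate inductions, each with several subcases.

Later work takes Theorem \ref{thm-1} as its starting point. Fresse, Melnikov
and Sakas-Obeid \cite{FMS} showed that the smooth components are iterated
bundles of Grassmannians. Mansour and Melnikov \cite{MM} found the components
of the singular locus of $\K^T$. Cummings \cite{C} recast Theorem \ref{thm-1}
and the results of \cite{FMS} diagrammatically: for $n=2k$, the smooth
components are those whose web is a forest.

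\subsection{Outline of the proof}
We establish the cycle of implications
\begin{equation}\label{eq-cycle}
\text{smooth}\ \Rightarrow\ \text{palindromic}\ \Rightarrow\
\eta(T)\leq\ov k\ \Rightarrow\ \rho(T)\leq3\ \Rightarrow\ \text{smooth}.
\end{equation}
Two formulas take the place of the two inductions of \cite{FM}. In Section
\ref{sec-smooth} we show that, if $\rho(T)\leq3$, then for suitable $p<q<r$
\begin{equation}\label{eq-chain}
\K^T=\{F\in\F:\ V_p\subset u(V_r)\subset V_q\subset u^{-1}(V_p)\subset V_r\}.
\end{equation}
In Section \ref{sec-singular} we attach to $T$ a tree $\Gamma_T$ with
$\rho(T)$ leaves, and we show that
\begin{equation}\label{eq-eta}
\eta(T)=\ov k-1+\sum_{v\in\Gamma_T}\binom{\deg v-1}{2}.
\end{equation}

For the second implication we keep an idea of \cite{FM}: one counts orbits of
the centralizer of $u$, and compares those of second largest and of second
smallest dimension. The facts on orbits needed here (Lemmas \ref{lem-orbits}
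and \ref{lem-two}, Corollary \ref{cor-eta}, the dimension formula and
\eqref{eq-betti}) are known from \cite{M1,M2,FM}, and affine bundle structures
on the orbits appear in \cite{FM,CFG}. We prove these facts directly, mainly
by viewing an orbit as a family of Schubert cells (Sections \ref{sec-orbits}
and \ref{sec-bundle}). Besides the parametrization in \ref{s-components}, we
quote only the Bruhat decomposition and standard algebraic topology.

\subsection{Notation}
We write $[i,j]$ for the set of integers $x$ with $i\leq x\leq j$, which may be
empty. A basis $(e_1,\dots,e_n)$ {\em spans} the flag with terms
$\langle e_1,\dots,e_i\rangle$. The terms of a flag $F$ are always called
$V_i$, and those of a flag $E$ are called $E_i$. Inclusions are not
necessarily strict.

\section{Link patterns and $Z(u)$-orbits}
\label{sec-orbits}

In this section we set up the combinatorics, and we list the orbits in $\F_u$
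of the centralizer $Z(u)$ of $u$ in $GL(V)$.

\subsection{Strands and crossings}
\label{s-strands}
We draw $\sigma\in\bS_n^2(k)$ in the upper half-plane. An arc $(i,j)$ is drawn
as a semicircle, and a fixed point $i$ as a vertical half-line, called the
{\em ray} $(i,\infty)$. Arcs and rays are the {\em strands} of $\sigma$; there
are $n-k$ of them. Two strands {\em cross} if they are of the form $(a,a')$,
$(b,b')$ with
\[a<b<a'<b'\leq\infty.\]
In particular, two rays never cross. Let $\cro(\sigma)$ be the number of
crossing pairs. By the usual matching of parentheses, $T\mapsto\sigma_T$ is a
bijection onto the set of $\sigma\in\bS_n^2(k)$ with $\cro(\sigma)=0$.

Each strand divides the half-plane into two sides. The following is
immediate.
\begin{itemize}
\item[$(*)$] If two strands lie on the same side of a third one, then no
strand joining two of their ends crosses the third one.
\end{itemize}

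\subsection{The orbits $\Z_\sigma$}
\label{s-orbits}
A {\em $\sigma$-basis} is a basis $(e_1,\dots,e_n)$ of $V$ such that
$ue_j=e_i$ for every arc $(i,j)$ of $\sigma$, while $ue_i=0$ if $i$ is not a
right end point. Let $\Z_\sigma\subset\F_u$ be the set of flags spanned by
$\sigma$-bases. Since $Z(u)$ permutes the $\sigma$-bases transitively,
$\Z_\sigma$ is a $Z(u)$-orbit. For $F\in\Z_\sigma$ and $i\leq j$ we have
\begin{equation}\label{eq-rank}
\text{rank of $u$ on }V_j/V_{i-1}\ =\
\text{number of arcs of $\sigma$ with both ends in }[i,j].
\end{equation}

\begin{lem}\label{lem-orbits}
The variety $\F_u$ is the disjoint union of the orbits $\Z_\sigma$,
$\sigma\in\bS_n^2(k)$.
\end{lem}

\begin{proof}
The numbers \eqref{eq-rank} determine $\sigma$, so these orbits are distinct.
To see that they cover $\F_u$, we use the standard reduction of a filtered
complex (cf.\ \cite{B}). Let $F\in\F_u$, and for $v\in V$ let the height
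$\hgt(v)$ be the least $i$ with $v\in V_i$. For each $j$, choose $e_j$ of
height $j$ with $\hgt(ue_j)$ as small as possible. The nonzero vectors $ue_j$
have distinct heights: if $\hgt(ue_{j'})=\hgt(ue_j)>0$ with $j'<j$, then
subtracting a multiple of $e_{j'}$ from $e_j$ would lower $\hgt(ue_j)$. In
particular there are $k$ of them. If $i=\hgt(ue_j)>0$, then $i<j$, and $ue_j$
is a vector of height $i$ in $\ker u$. So $ue_i=0$ by minimality, and we may
replace $e_i$ by $ue_j$. After these $k$ replacements, we have a
$\sigma$-basis spanning $F$, for some $\sigma\in\bS_n^2(k)$.
\end{proof}

\section{$Z(u)$-orbits as families of Schubert cells}
\label{sec-bundle}

The goal of this section is to compare the Betti numbers $h^2$ and $h^{2d-2}$
of a component. One construction will give both the dimension and the
cohomology of each orbit.

\subsection{The permutation $w_\sigma$}
\label{s-w}
Let $(i_1,j_1),\dots,(i_k,j_k)$ be the arcs of $\sigma$, with
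$i_1<\dots<i_k$, and let $i_{k+1}<\dots<i_{n-k}$ be its fixed points. Let
$\ell(\sigma)$ be the number of inversions of the permutation given in
one-line notation by
\[w_\sigma=(i_1,\dots,i_{n-k},j_1,\dots,j_k).\]
Put $d_0=\binom k2+\binom{n-2k}2$.

\begin{lem}\label{lem-length}
We have $d_0+\ell(\sigma)=d-\cro(\sigma)$. At most one $\sigma$ has
$\ell(\sigma)=0$, and at most $\ov k$ have $\ell(\sigma)=1$.
\end{lem}

\begin{proof}
Every inversion involves two different strands, not both rays. Two arcs give a
subsequence $(i_s,i_t,j_s,j_t)$ of $w_\sigma$, and an arc and a ray give a
subsequence $(i_s,i_t,j_s)$. In both cases the subsequence has no inversion if
the strands cross, and exactly one otherwise. The number of such pairs of
strands is $\binom k2+k(n-2k)=d-d_0$, whence the formula.

The map $\sigma\mapsto w_\sigma$ is injective. If $w_\sigma$ is the
transposition of $i$ and $i+1$, then the ordering of the $i_s$ forces
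$i\in\{k\}\cup[n-k,n-1]$. This set has $\ov k$ elements.
\end{proof}

\subsection{Bundle structure of an orbit}
\label{s-bundle}
Let $\E\subset\F$ be the variety of flags $E$ such that $E_k=\im u$ and
$E_{n-k+s}=u^{-1}(E_s)$ for $0\leq s\leq k$. It is isomorphic to
$\F(\im u)\times\F(\ker u/\im u)$. So it is smooth, projective and irreducible
of dimension $d_0$, and it has no cohomology in odd degrees.

Say that a pair of flags $(E,F)$ has {\em position} $w\in\bS_n$ if some basis
$(e_1,\dots,e_n)$ spans $F$ while $(e_{w(1)},\dots,e_{w(n)})$ spans $E$. By the
Bruhat decomposition, the pairs of position $w$ form a locally trivial bundle
over $\F$ via $(E,F)\mapsto E$. Its fiber is a Schubert cell, an affine space
whose dimension is the number of inversions of $w$.

\begin{prop}\label{prop-bundle}
The orbit $\Z_\sigma$ is a locally trivial bundle over $\E$ with fiber
$\C^{\ell(\sigma)}$. In particular, $\dim\Z_\sigma=d-\cro(\sigma)$.
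\end{prop}

\begin{proof}
Let $\mathcal P$ be the variety of pairs $(E,F)$ of position $w_\sigma$ with
$E\in\E$. It suffices to show that $(E,F)\mapsto F$ is an isomorphism from
$\mathcal P$ onto $\Z_\sigma$.

A $\sigma$-basis, once reordered by $w_\sigma$, spans a flag of $\E$. So the
image contains $\Z_\sigma$. Conversely, let $(E,F)\in\mathcal P$ be given by a
basis $(e_1,\dots,e_n)$. The vectors $e_{i_1},\dots,e_{i_{n-k}}$ span
$E_{n-k}=\ker u$. For $s\leq k$ we have $ue_{j_s}\in E_s\setminus E_{s-1}$,
that is, $ue_{j_s}$ is a combination of $e_{i_1},\dots,e_{i_s}$ with nonzero
last coefficient. As $i_1<\dots<i_k$, replacing $e_{i_s}$ by $ue_{j_s}$ for all
$s\leq k$ does not change $F$. The new basis is a $\sigma$-basis, so
$F\in\Z_\sigma$. Finally, $E$ is recovered from $F$ by
\[E_s=V_{i_s}\cap\im u\quad(1\leq s\leq k),\qquad
E_s=(V_{i_s}\cap\ker u)+\im u\quad(k<s\leq n-k).\]
All the spaces involved have constant dimension along $\Z_\sigma$, so these
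formulas define an inverse morphism.
\end{proof}

\subsection{Betti numbers of a component}
\label{s-N}
The orbit $\Z_{\sigma_T}$ lies in $\F_u^T$ by \eqref{eq-rank}, and it has
dimension $d$. Hence $\K^T=\ov{\Z_{\sigma_T}}$, and $\K^T$ is a union of
orbits. Those of codimension one are indexed by
\[N(T)=\{\sigma\in\bS_n^2(k):\ \cro(\sigma)=1,\ \Z_\sigma\subset\K^T\}.\]

\begin{prop}\label{prop-betti}
We have $h^{2d-2}(\K^T)-h^2(\K^T)\geq|N(T)|-\ov k$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-bundle}, $\Z_\sigma$ is smooth and homotopy
equivalent to $\E$. Poincar\'e duality on both varieties gives
$\dim H^i_c(\Z_\sigma,\Q)=h^{i-2\ell(\sigma)}(\E)$, which is zero for $i$ odd.
Build up $\K^T$ by adding its orbits in order of increasing dimension. Each
partial union is closed, and for reasons of parity the connecting maps in the
long exact sequences of compactly supported cohomology vanish. Thus
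\begin{equation}\label{eq-betti}
h^i(\K^T)=\sum_{\Z_\sigma\subset\K^T}h^{i-2\ell(\sigma)}(\E).
\end{equation}
With Lemma \ref{lem-length}, this yields
\[h^2(\K^T)\leq h^2(\E)+\ov k,\qquad
h^{2d-2}(\K^T)=h^{2d_0-2}(\E)+|N(T)|.\]
Since $h^2(\E)=h^{2d_0-2}(\E)$, the claim follows.
\end{proof}

\section{Equations of the smooth components}
\label{sec-smooth}

In this section we assume that $\rho(T)\leq3$, so that we are in one of the
cases (a)--(c) of Theorem \ref{thm-1}, and we prove \eqref{eq-chain}.

\subsection{The integers $p,q,r$}
\label{s-pqr}
Define $0\leq p<q<r\leq n$ by
\[\{p,q,r\}=\begin{cases}
\tau^*(T)\cup\{0,n\}&\text{in case (a)},\\
\tau^*(T)\cup\{n\}&\text{in case (b), if $1$ is an end point},\\
\tau^*(T)\cup\{0\}&\text{in case (b), if $1$ is a fixed point},\\
\tau^*(T)&\text{in case (c)}.
\end{cases}\]
Thus $1$ is an end point of $\sigma_T$ if $p>0$, and $n$ is an end point if
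$r<n$. If both inequalities hold, then $1$ and $n$ lie on different arcs.

\begin{lem}\label{lem-pqr}
The involution $\sigma_T$ has the following properties.
\begin{itemize}
\item[\rm(i)] None of $[1,p]$, $[p+1,q]$, $[q+1,r]$, $[r+1,n]$ contains both
ends of an arc.
\item[\rm(ii)] The interval $[1,p]$ consists of left end points, and $[r+1,n]$
of right end points.
\item[\rm(iii)] No arc joins $[1,p]$ to $[r+1,n]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $(i,j)$ is an arc, then $i$ is in the first column of $T$ and $j$ is in
the second. So $[i,j-1]$ meets $\tau^*(T)\subset\{p,q,r\}$.

(ii) If $p>0$, then by (i) the arc starting at $1$ ends beyond $p$. It crosses
no ray, so $[1,p]$ contains no fixed point; by (i), it contains no right end
point either. The argument for $[r+1,n]$ is symmetric.

(iii) Such an arc requires $p>0$ and $r<n$. By (i) and the absence of
crossings, the arc at $1$ would contain it or be equal to it, and so would the
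arc at $n$. These two different arcs would then cross.
\end{proof}

\subsection{A tower of Grassmann bundles}
The next statement also recovers the fact, proved in \cite{FMS}, that the
smooth components are iterated bundles of Grassmannians. Inclusions of a
similar kind, involving an auxiliary flag of $\im u$, are used by Perrin and
Smirnov \cite{PS} to desingularize an arbitrary component.

\begin{prop}\label{prop-smooth}
If $\rho(T)\leq3$, then \eqref{eq-chain} holds and $\K^T$ is smooth.
\end{prop}

\begin{proof}
Let $X$ be the right-hand side of \eqref{eq-chain}. Let $F$ be spanned by a
$\sigma_T$-basis. Then $u(V_r)$ is spanned by the $e_i$ for the arcs $(i,j)$
with $j\leq r$, while $u^{-1}(V_p)$ is spanned by all the basis vectors except
the $e_j$ for the arcs $(i,j)$ with $i>p$. So the two middle inclusions in
\eqref{eq-chain} follow from Lemma \ref{lem-pqr}(i), and the two outer ones
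from (ii) and (iii). Hence $\Z_{\sigma_T}\subset X$; in particular $X$ is
nonempty.

Every flag in $X$ satisfies $\ker u\subset V_r$ and $V_p\subset u(V_r)$.
Conversely, these two conditions imply
\[u(V_r)\subset\ker u\subset u^{-1}(V_p)\subset V_r,\]
and they fix the dimensions $\dim u(V_r)=r-n+k$ and $\dim u^{-1}(V_p)=p+n-k$.
So a point of $X$ amounts to the successive choices of a subspace
$V_r\supset\ker u$, a subspace $V_p\subset u(V_r)$, a subspace $V_q$ between
$u(V_r)$ and $u^{-1}(V_p)$, and a complete flag refining
$V_p\subset V_q\subset V_r$. This presents $X$ as a tower of Grassmann bundles
over a point. Therefore $X$ is smooth, irreducible and closed in $\F$.

For $F\in X$, the map $u$ sends each of $V_p,V_q,V_r,V$ into the preceding term
of the chain $0\subset V_p\subset V_q\subset V_r\subset V$, so that
$F\in\F_u$. We have obtained $\K^T\subset X\subset\F_u$ with $X$ irreducible,
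whence $\K^T=X$.
\end{proof}

\section{Intersections of codimension one and singular components}
\label{sec-singular}

In this section $T$ is again arbitrary. We prove \eqref{eq-eta}, and then the
three theorems.

\subsection{The components containing an orbit of codimension one}
\label{s-resolution}
Let $\cro(\sigma)=1$, and let $(a,a')$, $(b,b')$ be the crossing strands, with
$a<b<a'<b'\leq\infty$. The {\em resolutions} $\sigma^1,\sigma^2\in\bS_n^2(k)$
of $\sigma$ are obtained by replacing these two strands by
\[(a,b),\ (a',b')\qquad\text{and by}\qquad(a,b'),\ (b,a'),\]
respectively. Any third strand has $(a,a')$ and $(b,b')$ on the same side,
because they meet each other and do not meet it. By $(*)$, the resolutions
have no crossing, so $\ov{\Z_{\sigma^1}}$ and $\ov{\Z_{\sigma^2}}$ are two
distinct components.

\begin{lem}\label{lem-two}
The components containing $\Z_\sigma$ are exactly $\ov{\Z_{\sigma^1}}$ and
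$\ov{\Z_{\sigma^2}}$.
\end{lem}

\begin{proof}
Let $F$ be spanned by a $\sigma$-basis $(e_1,\dots,e_n)$. For $t\neq0$, replace
$(e_a,e_b,e_{a'},e_{b'})$ by
\[(te_a,\ e_b+te_{a'},\ e_b,\ e_{b'})\qquad\text{or by}\qquad
(e_a+te_b,\ e_a,\ e_{a'},\ e_{a'}+te_{b'}),\]
omitting the fourth vector if $b'=\infty$. We get a $\sigma^1$-basis and a
$\sigma^2$-basis, respectively. The same two flags are obtained from
$(e_1,\dots,e_n)$ by changing only $e_b$ to $e_b+te_{a'}$, or only $e_a$ to
$e_a+te_b$. They tend to $F$ as $t\to0$, so both components contain
$\Z_\sigma$.

Conversely, suppose $\Z_\sigma\subset\K^T$. By \eqref{eq-rank} and the
semicontinuity of rank, every interval contains at least as many arcs of
$\sigma_T$ as of $\sigma$. In particular, if $\sigma$ pairs off all the points
of an interval among themselves, then so does $\sigma_T$. For an arc $(i,j)$ of
$\sigma$ not involved in the crossing, this applies to both $[i,j]$ and
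$[i+1,j-1]$; hence $(i,j)$ is an arc of $\sigma_T$.

Now put $J=[a,b']$ if $b'<\infty$, and $J=[a,a']$ otherwise. Every point of $J$
other than $a,b,a',b'$ is an end of one of these common arcs, lying within
$J$. Counting arcs in $J$, we see that $\sigma_T$ has two further arcs (one if
$b'=\infty$) with ends among $a,b,a',b'$. This accounts for all its $k$ arcs,
so $\sigma_T\in\{\sigma,\sigma^1,\sigma^2\}$. Finally, $\sigma_T\neq\sigma$
since $\cro(\sigma_T)=0$.
\end{proof}

\begin{cor}\label{cor-eta}
We have $\eta(T)=|N(T)|$.
\end{cor}

\begin{proof}
Send $\sigma\in N(T)$ to the other component containing $\Z_\sigma$. An
intersection of components is a finite union of orbits, so the image of this
map is the set of components counted by $\eta(T)$. The map is injective, since
the two resolutions determine $\sigma$: the ends of the strands in which they
differ are $a,b,a',b'$.
\end{proof}

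\subsection{The tree $\Gamma_T$}
\label{s-tree}
The $n-k$ strands of $\sigma_T$ are disjoint, and they cut the half-plane into
$n-k+1$ regions. Let $\Gamma_T$ be the classical dual tree: its vertices are
the regions, and each strand is an edge joining the two regions which it
borders. A leaf is a side of a strand which contains no other strand. It lies
under an arc $(i,i+1)$, over an arc $(1,n)$, to the left of a ray at $1$, or to
the right of a ray at $n$. Hence $\Gamma_T$ has exactly $\rho(T)$ leaves.

\begin{prop}\label{prop-tree}
Formula \eqref{eq-eta} holds. Consequently, $\eta(T)-\ov k\geq\rho(T)-3$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-two}, $N(T)$ consists of the $\sigma$ with one crossing which
have $\sigma_T$ as a resolution. To produce such a $\sigma$, we must choose two
strands of $\sigma_T$, not both rays, call their ends $a<b<a'<b'$, and replace
them by $(a,a')$, $(b,b')$. Different choices give different results. If a
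third strand separates the chosen ones, then it separates $a$ from $a'$, and it
creates a second crossing. If no strand separates them, then there is no second
crossing, by $(*)$. So the admissible choices are the pairs of adjacent edges
of $\Gamma_T$ which are not both rays.

Two rays are adjacent edges if and only if no ray lies between them. The number
of such pairs is $\max(n-2k-1,0)=n-k-\ov k$. By Corollary \ref{cor-eta},
\[\eta(T)=\sum_v\binom{\deg v}{2}-(n-k-\ov k).\]
Now $\binom{\deg v}{2}=\binom{\deg v-1}{2}+(\deg v-1)$, and
$\sum_v(\deg v-1)=n-k-1$ in a tree with $n-k$ edges. This proves
\eqref{eq-eta}. Lastly, since $\sum_v(\deg v-2)=-2$ in any tree,
\[\sum_v\binom{\deg v-1}{2}\ \geq\sum_{\deg v\geq3}(\deg v-2)=\rho(T)-2.
\qedhere\]
\end{proof}

\noindent{\em Example.} Let $n=6$, and let the second column of $T$ be
$\{3,5\}$. Then $\sigma_T=(2,3)(4,5)$, with rays at $1$ and $6$. One region
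borders all four strands, so $\Gamma_T$ is a star with four edges. We get
$\rho(T)=4$, $\ov k=3$ and $\eta(T)=2+\binom32=5$.

\subsection{Proof of Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}}
We go around the cycle \eqref{eq-cycle}. If $\K^T$ is smooth, then its
Poincar\'e polynomial is palindromic, by Poincar\'e duality. If it is
palindromic, then $h^2(\K^T)=h^{2d-2}(\K^T)$, so $\eta(T)\leq\ov k$ by
Proposition \ref{prop-betti} and Corollary \ref{cor-eta}. If
$\eta(T)\leq\ov k$, then $\rho(T)\leq3$ by Proposition \ref{prop-tree}. If
$\rho(T)\leq3$, then $\K^T$ is smooth by Proposition \ref{prop-smooth}. The
four conditions are therefore equivalent, which proves the three theorems.
\qed

\section*{Index of notation}

\noindent
\begin{tabular}{@{}ll@{\qquad\qquad}ll}
\ref{s-components}& $n$, $k$, $\F$, $\F_u$, $\F_u^T$, $\K^T$, $d$ &
\ref{s-bundle}& $\E$\\
\ref{s-tableaux}& $\bS_n^2(k)$, $\sigma_T$, $\tau^*(T)$, $\rho(T)$ &
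\ref{s-N}& $N(T)$\\
\ref{s-betti}& $h^i$, $\eta(T)$, $\ov k$ &
\ref{s-pqr}& $p$, $q$, $r$\\
\ref{sec-orbits}& $Z(u)$, $(i,\infty)$, $\cro(\sigma)$, $\Z_\sigma$ &
\ref{s-resolution}& $\sigma^1$, $\sigma^2$\\
\ref{s-w}& $w_\sigma$, $\ell(\sigma)$, $d_0$ &
\ref{s-tree}& $\Gamma_T$
\end{tabular}

\end{document}
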